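\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
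\newcommand{\calU}{\mathcal U}
\newcommand{\grS}{\mathfrak S}
\newcommand{\ud}{{\underline d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Monodromy of hyperelliptic and Artin-Schreier curves]
{Monodromy of hyperelliptic curves in characteristic two and of
Artin-Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the adelic monodromy group of every irreducible component of
every $2$-rank stratum of the hyperelliptic locus in characteristic $2$,
other than the supersingular stratum in genus $2$. For each odd prime $p$ we
determine the $p$-adic monodromy of all but finitely many strata of
Artin-Schreier curves. As applications we count the irreducible components of
Igusa covers and of hyperelliptic loci with Iwahori level structure.
\end{abstract}

\maketitle

\section{Introduction}
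\label{sec:1}

The integral monodromy of the hyperelliptic locus was computed by A'Campo
\cite{acampo} over the complex numbers. In odd characteristic $p$, its
$\ell$-adic monodromy group is $\Sp_{2g}(\Z_\ell)$ for all odd $\ell\ne p$, by
work of J.-K.~Yu (unpublished), Achter and Pries \cite{ap:integral}, and Hall
\cite{hall}. Achter and Pries \cite{ap:hyp} extended this to each irreducible
component of each $p$-rank stratum, assuming in $p$-rank zero that $g\ge4$ and
that $\ell$ is large. They also found the $p$-adic monodromy of these
components. All of these results exclude characteristic $2$, where the
hyperelliptic cover is wildly ramified. In this paper we settle that case.

Let $p$ be a prime. Let $\ud=(d_1,\dots,d_n)$ be a tuple of positive integers
prime to $p$, and put $r:=n-1$. Let $V_\ud$ be the smooth irreducible affine
variety over $\Fpbar$ whose points consist of distinct elements
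$z_1,\dots,z_n$ and a rational function
\begin{equation}\label{eq:f}
 f=a_0+\sum_{i=1}^n\ \sum_{1\le m\le d_i,\ p\nmid m}\frac{a_{i,m}}{(x-z_i)^m}.
\end{equation}
Let $S_\ud\subset V_\ud$ be the open subset where all $a_{i,d_i}$ are non-zero.
Over $S_\ud$ the equation $y^p-y=f$ defines a family of smooth projective
curves $C_f$ of $p$-rank $(p-1)r$ and genus $g$, where
$2g=(p-1)(\sum(d_i+1)-2)$. Pries and Zhu \cite[Theorem 1.1]{pries-zhu} showed
that these families give exactly the irreducible components of the $p$-rank
strata in the moduli space of Artin-Schreier curves. Let $\grS_\ud$ be the group
of permutations of $\{1,\dots,n\}$ that preserve $\ud$.

Suppose that $p=2$ and $g\ge2$. The family over $S_\ud$ sweeps out an
irreducible component $\calH_\ud$ of the $2$-rank $r$ stratum of the moduli
stack of hyperelliptic curves of genus $g$. We give it the reduced structure.
The \'etale cohomology of the universal curve yields a representation
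\[ \rho_\ud:\pi_1(\calH_\ud)\to \GL_r(\Z_2)\times
   \prod_{\ell\ne2}\Sp_{2g}(\Z_\ell). \]
There is a natural isomorphism $H^1(C_f,\F_2)\simeq\F_2^n/\F_2$
(Lemma~\ref{lisse}). Let $\Delta_\ud\subset\GL_r(\Z_2)$ be the group of all
elements that act on $\F_2^n/\F_2$ as some member of $\grS_\ud$ does.

\begin{thm}\label{main}
Let $p=2$, $g\ge2$ and $(g,r)\ne(2,0)$. The image of $\rho_\ud$ is
\[ \Delta_\ud\times\prod_{\ell\ne2}\Sp_{2g}(\Z_\ell). \]
\end{thm}

The excluded stratum is supersingular and has finite monodromy. No restriction
on $\ell$ is needed in $2$-rank zero. The $2$-adic factor is a proper subgroup
of $\GL_r(\Z_2)$ as soon as $r\ge3$. By contrast, the $p$-adic monodromy is the
full general linear group on the ordinary locus of the Siegel moduli space
(Faltings and Chai \cite{faltings-chai}, Ekedahl \cite{ekedahl}) and on its other
$p$-rank strata (C.-F.~Yu \cite{yu:mono}).

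Two parts of this picture were known. Katz and Sarnak
\cite[Section 10.2]{katz-sarnak} give hyperelliptic families in characteristic
$2$ whose monodromy is Zariski dense in $\Sp_{2g}$. The description of the
$2$-torsion by branch points, which gives the upper bound $\Delta_\ud$, is used
in \cite{cst}; see \cite{borodin-may} for related congruences on Weil
polynomials. To our knowledge the groups themselves had not been determined
beyond small genus, where the strata are dense in strata of the Siegel space.

The computation of the $2$-adic factor extends to all $p$. Let $\zeta$ be a
primitive $p$-th root of unity, $O:=\Z_p[\zeta]$ and $\pi:=\zeta-1$. The
$O$-module $H^1(C_f,\Z_p)$ is free of rank $r$. Let $\Gamma_\ud\subset\GL_r(O)$
be the image of $\pi_1(S_\ud)$. Put
\[ K:=1+\pi M_r(O),\qquad
   K^+:=\{\gamma\in K;\ \det\gamma\in\mu_p\cdot\Z_p[\zeta+\zeta^{-1}]^\times\}. \]
Set $K_\ud:=K^+$ if $p$ is odd and all $d_i=1$, and set $K_\ud:=K$ otherwise.

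\begin{thm}\label{padic}
Let $p$ be any prime and let $n\ge2$.
\begin{itemize}
\item[(1)] One has
$\{\gamma\in K;\ \det\gamma\in\mu_p\}\subset\Gamma_\ud\subset K_\ud$.
\item[(2)] If $p\le 2n-2+\max\{3,d_1,\dots,d_n\}$, then $\Gamma_\ud=K_\ud$.
\end{itemize}
\end{thm}

The inequality in (2) always holds for $p\le5$, and for each $p$ it fails for
only finitely many $\ud$. For those tuples we obtain only a criterion for
equality, and equality can fail (Remark~\ref{eleven}). We do not treat the
$\ell$-adic monodromy when $p$ is odd.

The proof uses the fact that the $p$-adic local system extends from $S_\ud$ to
$V_\ud$, where it can be restricted to functions with fewer poles. In
Section~\ref{sec:2} we describe it modulo $\pi^p$ by a matrix of residues. In
Section~\ref{sec:3} we study its determinant and prove Theorem~\ref{padic}.
Theorem~\ref{main} is proved in Section~\ref{sec:4}, and the applications are
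given in Section~\ref{sec:5}.

\section{The $p$-adic local system and its periods}
\label{sec:2}

\subsection{}
Let $D\subset\PP^1\times V_\ud$ be the union of the sections $z_i$. Let
$j:\calU\to\PP^1\times V_\ud$ be its complement, and let $\pr$ denote the
projection to $V_\ud$. Put $\Lambda:=\Z_p[t]/(t^p-1)$, and let $I$ be the
augmentation ideal. The torsor $y^p-y=f$ defines a lisse sheaf $\calL_\Lambda$
of free $\Lambda$-modules of rank one on $\calU$. For a quotient ring $R$ of
$\Lambda$ put
\[ \calL_R:=\calL_\Lambda\otimes_\Lambda R,\qquad \calT_R:=R^1\pr_!\,\calL_R. \]
We use the quotients $O$, with $t\mapsto\zeta$, and $\ol\Lambda:=\Lambda/p$.

\begin{lm}\label{lisse}
The sheaf $\calT_\Lambda$ is lisse on $V_\ud$ and free of rank $r$, and
$\calT_R=\calT_\Lambda\otimes R$. The sheaf $\calT_{\Lambda/I}$ is the constant
sheaf $\Z_p^n/\Z_p$. On $S_\ud$, the sheaf $\calT_O$ is the local system of the
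groups $H^1(C_f,\Z_p)$.
\end{lm}
\begin{proof}
We have $H^i(\PP^1,\F_p)=0$ for $i>0$. Hence $R^i\pr_!\F_p$ is zero for $i\ne1$
and is the constant sheaf $\F_p^n/\F_p$ for $i=1$. The same holds with $\Z_p$ in
place of $\F_p$. As $\Lambda$ is local with residue field $\F_p$, the first two
assertions follow by d\'evissage. Over $S_\ud$, the cover $\nu:C_f\to\PP^1$ is
totally ramified along $D$. This gives an exact sequence
\begin{equation}\label{eq:nu}
 0\to\Z_p\to\nu_*\Z_p\to j_!\calL_O\to0,
\end{equation}
from which the last assertion follows.
\end{proof}

From now until the end of Section~\ref{sec:3} we assume $n\ge2$. The map
$\pi_1(S_\ud)\to\pi_1(V_\ud)$ is surjective. So $\Gamma_\ud$ is the image of the
representation $\rho$ of $\pi_1(V_\ud)$ on $\calT_O$, and it lies in $K$. We
take a base point with $f=0$, where the stalk is $O^n/O$.

For $\alpha\in\F_p^\times$, pull-back by $f\mapsto\alpha f$ fixes the base point
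and twists $\calL_O$ by the automorphism $\zeta\mapsto\zeta^\alpha$. Therefore
\begin{equation}\label{eq:stable}
 \text{$\Gamma_\ud$ is stable under the entrywise action of
 $\F_p^\times=\mathrm{Gal}(\Q_p(\zeta)/\Q_p)$.}
\end{equation}

Put $K_m:=1+\pi^mM_r(O)$. Write $\ol\Lambda=\F_p[s]/(s^p)$ with $t=\exp(-s)$. In
characteristic $p$, the series $\exp$ and $\log$ are always truncated after
degree $p-1$. The projection $I\to\pi O$ is bijective, and $I/pI=s\ol\Lambda$.
Thus
\begin{equation}\label{eq:modp}
 K/K_p\simeq 1+sM_r(\ol\Lambda).
\end{equation}
Under this isomorphism, $\rho$ modulo $\pi^p$ is the monodromy of
$\calT_{\ol\Lambda}$, and $\alpha\in\F_p^\times$ acts by $s\mapsto\alpha s$.

\subsection{}
The following construction is a matrix version, modulo $p$, of the unit root
formulas of Dwork \cite{dwork} and of Adolphson and Sperber \cite{as}. Let $A$ be
the coordinate ring of $V_\ud$, and let $\hat A$ be its completion along the
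locus $f=0$. By the \emph{degree} of a term in $\hat A$ we mean its degree in
the coefficients of $f$. Put
\[ \eta_l:=\frac{dx}{x-z_l}-\frac{dx}{x-z_1},\qquad
   \hat f:=f+f^p+f^{p^2}+\cdots, \]
\[ \Omega:=\Bigl(\Res_{z_i}\exp(s\hat f)\,\eta_l\Bigr)_{2\le i,l\le n}
   \in 1+sM_r(\ol\Lambda\otimes\hat A). \]
Since $\eta_l$ is logarithmic, any Laurent series $h$ at $z_i$ satisfies
\begin{equation}\label{eq:cartier}
 \Res_{z_i}(h^p\eta_l)=(\Res_{z_i}h\eta_l)^p.
\end{equation}

\begin{prop}\label{period}
The coefficients of the powers of $s$ in $\Omega$ are integral over $A$ and
separable over $\mathrm{Frac}(A)$. In a suitable basis of $\calT_{\ol\Lambda}$,
each element $\sigma$ of the absolute Galois group of $\mathrm{Frac}(A)$ acts by
$\sigma(\Omega)={}^t\!\rho(\sigma)\,\Omega$, where $\rho(\sigma)$ is read
through \eqref{eq:modp}.
\end{prop}
\begin{proof}
Let $\varphi$ be the $\ol\Lambda$-linear extension of the $p$-th power map, and
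put $\Phi:=\exp(sf)\varphi$. On $\calU$, the kernel of $\Phi-1$ on
$\ol\Lambda\otimes\calO$ is generated by $\exp(-sy)$, so it is
$\calL_{\ol\Lambda}$. For $m\ge\max d_i$ we get a sequence of \'etale sheaves
\[ 0\to j_!\calL_{\ol\Lambda}\to\ol\Lambda\otimes\calO(-mD)
   \xrightarrow{\ \Phi-1\ }\ol\Lambda\otimes\calO(-mD)\to0. \]
It is exact, because its graded pieces for the $s$-adic filtration are the
Artin-Schreier sequence of the ideal $\calO(-mD)$. As $\pr_*\calO(-mD)=0$, the
finite \'etale $A$-scheme $\calT_{\ol\Lambda}$ is the kernel of $\Phi-1$ on the
vector bundle
\[ \calE=\ol\Lambda\otimes R^1\pr_*\calO(-mD)
   =\ol\Lambda\otimes\Bigl(\bigoplus_{i=1}^nA((u_i))/u_i^mA[[u_i]]\Bigr)
     \Big/\calO(\calU), \]
where $u_i=x-z_i$. The formula $\lambda_l(v)=\sum_i\Res_{z_i}(v\eta_l)$ defines
linear maps $\lambda_l:\calE\to\ol\Lambda\otimes A$.

Let $v_i$ be the class that is $\exp(s\hat f)$ at $z_i$ and $0$ at the other
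points. It is defined modulo each power of the ideal of the locus $f=0$, so it
lies in $\calE\otimes_A\hat A$. It is fixed by $\Phi$, since
$f+\hat f^p=\hat f$. Hence $v_i$ is an $\hat A$-point of $\calT_{\ol\Lambda}$.
We have $\lambda_l(v_i)=\Omega_{il}$. Since $\Omega$ is invertible,
$v_2,\dots,v_n$ is a basis. The maps $\lambda_l$ are defined over $A$, and both
assertions follow.
\end{proof}

\begin{prop}\label{first}
The homomorphism $\rho_1:\pi_1(V_\ud)\to K/K_2=M_r(\F_p)$ is surjective. Up to
sign, its entries are the Artin-Schreier characters of the functions
$N_{il}:=\Res_{z_i}(f\eta_l)$, $2\le i,l\le n$.
\end{prop}
\begin{proof}
By \eqref{eq:cartier}, the coefficient $X$ of $s$ in $\Omega_{il}$ satisfies
$X-X^p=N_{il}$. So the second assertion follows from Proposition~\ref{period}.

A non-zero linear form in the coefficients of $f$ is not of the form $h^p-h$. It
therefore suffices to show that the $N_{il}$ are linearly independent over
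$\F_p$. Suppose that $\sum\tau_{il}N_{il}=0$. The coefficient of $a_{1,1}$ in
this sum is $\sum_i\tau_{ii}/(z_i-z_1)$, so all $\tau_{ii}$ vanish. For $i\ge2$
the coefficient of $a_{i,1}$ is then
\[ \sum_{l\ne i}\tau_{il}\Bigl(\frac1{z_i-z_l}-\frac1{z_i-z_1}\Bigr). \]
Its pole along $z_i=z_l$ shows that $\tau_{il}=0$.
\end{proof}

The matrix $(N_{il})$ plays the role of the R\'edei matrix in genus theory.

\begin{cor}\label{comm}
The group $\Gamma_\ud$ contains $K_2\cap\SL_r(O)$.
\end{cor}
\begin{proof}
Identify each $K_m/K_{m+1}$ with $\mathfrak{gl}_r(\F_p)$, so that commutators
become Lie brackets. The identities $E_{il}=[E_{ii},E_{il}]$ and
$E_{ii}-E_{ll}=[E_{il},E_{li}]$ for $i\ne l$ show that
$[\mathfrak{gl}_r,\mathfrak{sl}_r]=\mathfrak{sl}_r$ for every $p$. Let $\Gamma'$
be the closed commutator subgroup of $\Gamma_\ud$. By Proposition~\ref{first}
and induction, $\Gamma'\cap K_m$ maps onto $\mathfrak{sl}_r(\F_p)$ for all
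$m\ge2$. Hence $\Gamma'=K_2\cap\SL_r(O)$.
\end{proof}

\section{The determinant and the proof of Theorem~\ref{padic}}
\label{sec:3}

\subsection{}
Put $U_m:=1+\pi^mO$. We have $U_1=\mu_p\times U_2$, and we write
$\langle u\rangle$ for the second component of $u\in U_1$. The logarithm
identifies $U_2$ with $\pi^2O$. Thus
\[ U_2=L_2\oplus\dots\oplus L_p, \]
where $L_k\simeq\Z_p$ is generated by an element of $U_k\setminus U_{k+1}$, and
$\F_p^\times$ acts on $L_k$ by the $k$-th power of the Teichm\"uller character.
Let
\[ \psi_k:\pi_1(V_\ud)\to L_k/pL_k\simeq\F_p \]
be the character induced by $\langle\det\rho\rangle$.

For a rational function $h$ with poles among the $z_i$, write
\[ W(h):=\det\bigl(\Res_{z_i}\exp(h)\,\eta_l\bigr)_{2\le i,l\le n},\qquad
   \log W(h)=\sum_{k=1}^{p-1}w_k(h). \]
Here $w_k$ is homogeneous of degree $k$ in $h$, and terms of degree at least $p$
are discarded.

\begin{lm}\label{crit}
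Let $2\le k\le p-1$. Then $\psi_k\ne0$ if and only if $w_k(\hat f)\ne0$ in
$\hat A$. In particular, $\psi_k\ne0$ if $w_k(f)\ne0$.
\end{lm}
\begin{proof}
Put $\omega:=w_k(\hat f)$. It is the coefficient of $s^k$ in $\log\det\Omega$. By
Proposition~\ref{period}, it is integral over $A$ and
$\sigma(\omega)=\omega+\psi_k(\sigma)$, for a suitable generator of $L_k/pL_k$.
So $\psi_k=0$ if and only if $\omega\in A$.

Suppose that $\omega$ is a non-zero element of $A$. It has no term of degree
zero, so the top degree of $\omega-\omega^p$ is divisible by $p$. On the other
hand, \eqref{eq:cartier} gives
\[ \omega-\omega^p=w_k(f+\hat f^p)-w_k(\hat f^p). \]
Every term on the right has degree congruent to one of $1,\dots,k$ modulo $p$.
This is a contradiction. Finally, $w_k(f)$ is the part of $\omega$ of degree $k$.
\end{proof}

\subsection{}
We next compare $n$ poles with $n+1$ poles. Add a point $z=z_{n+1}$, put
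$u:=x-z$ and $\wt f:=f+\epsilon/u$, and let $\wt W$ and $\wt w_k$ be the
resulting functions.

\begin{lm}\label{add}
\begin{itemize}
\item[(1)] For $2\le k\le p-1$, the value of $\wt w_k(\wt f)$ at $\epsilon=0$ is
$w_k(f)$.
\item[(2)] Suppose that the polar part of $f$ at $z_n$ is $c/(x-z_n)$, and let
$3\le k\le p-3$. In the Laurent expansion of $\wt w_{k+2}(\wt f)$ at $z=z_n$, the
coefficient of $\epsilon^2(z-z_n)^{-2}$ is
$-\frac12\,c\,\partial w_k(f)/\partial c$.
\end{itemize}
\end{lm}
\begin{proof}
Let $B$ be the span of $\eta_2,\dots,\eta_n$. It consists of the forms with at
most simple poles at $z_1,\dots,z_n$ and no other poles. For a rational form
$\xi$, define $\Pi\xi\in B$ by
\[ \Res_{z_i}\exp(f)\,\Pi\xi=\Res_{z_i}\exp(f)\,\xi\qquad(2\le i\le n). \]
Then $\Pi$ is the identity on $B$, and it kills every form $dh+h\,df$. For
$\xi=h\,dx$ we write $\xi(z)=h(z)$ and $\xi'(z)=h'(z)$.

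Put $\eta_*:=\eta_{n+1}$ and $P:=\Res_z\exp(\wt f)\eta_*$. Column operations give
$\wt W(\wt f)=P\cdot W(f)\cdot\det Y$, where $Y$ is the endomorphism of $B$
defined by
\[ Y\eta=\Pi\bigl(\exp(\epsilon/u)(\eta-\kappa(\eta)\eta_*)\bigr),\qquad
   \kappa(\eta):=P^{-1}\Res_z\exp(\wt f)\eta. \]
At $\epsilon=0$ we have $P=\exp f(z)$ and $Y=1$. This proves (1).

Put $\beta:=-1/(z-z_1)$. Then
\begin{align*}
 P&=\exp(f(z))\bigl(1+\epsilon(f'(z)+\beta)+\cdots\bigr),\\
 \kappa(\eta)&=\epsilon\,\eta(z)+\epsilon^2\bigl(\tfrac12\eta'(z)
     -(\tfrac12f'(z)+\beta)\eta(z)\bigr)+\cdots.
\end{align*}
The coefficient of $\epsilon^2$ in $\log P$ has degree at most $2$ in $f$. Write
$Y=1+\epsilon Y_1+\epsilon^2Y_2+\cdots$. The form $\eta/u-\eta(z)\eta_*$ lies in
$B$, so $Y_1$ does not depend on $f$. Comparing polar parts at $z$, we find
\[ Y_2\eta=\tfrac12\eta(z)\,\Pi\bigl(f'(z)\eta_*-dx/u^2\bigr)
   +(\text{an element of $B$ independent of $f$}). \]
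Also $\Pi(dx/u^2)=\Pi(df/u)$. So, up to terms of degree at most $2$ in $f$, the
coefficient of $\epsilon^2$ in $\log\wt W(\wt f)$ is
\begin{equation}\label{eq:eps}
 \tfrac12(\Pi\xi)(z),\qquad\text{where }\ \xi:=f'(z)\eta_*-df/u.
\end{equation}

Put $v:=x-z_n$ and $\delta:=z-z_n$. The part of $f$ that is regular at $z_n$
contributes to $\xi$ a form with poles only at $z_1,\dots,z_{n-1}$, whose
coefficients are regular at $\delta=0$. This contributes at most a simple pole in
$\delta$ to \eqref{eq:eps}. The term $c/v$ contributes to $\xi$ the form
\[ -\frac c\delta\,\frac{dx}{v^2}-\frac c{\delta^2}\,\eta_n. \]
The second summand is fixed by $\Pi$ and has degree one. Thus, in degrees at
least $3$, the coefficient of $\delta^{-2}$ in \eqref{eq:eps} is
$-\frac c2\Res_{z_n}\Pi(dx/v^2)$.

Finally, $\partial\log W(f)/\partial c$ is the trace of $\eta\mapsto\Pi(\eta/v)$
on $B$. As $\eta/v-(\Res_{z_n}\eta)\,dx/v^2$ lies in $B$, this trace is
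$\Res_{z_n}\Pi(dx/v^2)$ plus a term independent of $f$. This proves (2).
\end{proof}

Renumber the poles so that $d_1$ is the largest of the $d_i$, and put
$X:=(x-z_2)/(x-z_1)$.

\begin{prop}\label{middle}
Assume that $p\le2n-2+\max\{3,d_1\}$. Let $2\le k\le p-1$, and assume that $k$ is
even if $d_1=1$. Then $\psi_k\ne0$.
\end{prop}
\begin{proof}
By Lemma~\ref{crit} it is enough to find a subfamily on which $w_k(f)\ne0$. With
the two poles $z_1,z_2$ alone, $W(f)$ is the constant term of $\exp(f)$ as a
Laurent polynomial in $X$. Hence, in degrees less than $p$,
\[ w_{m+1}(aX^m+c/X)=\frac{ac^m}{m!},\qquad w_4(bX+c/X)=-\frac{b^2c^2}4. \]
Together with Lemma~\ref{add} (1), this settles $k=2$.

If $k\ge3$, the hypothesis allows us to write $k=k_0+2e$ with $0\le e\le n-2$,
where $k_0=4$ or $3\le k_0\le d_1+1$. By the formulas above, $w_{k_0}$ depends on
the coefficient $c$ of the simple pole $z_2$. Its degree is less than $p$, so its
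derivative in $c$ is non-zero. By Lemma~\ref{add} (2), after we add a simple
pole, $w_{k_0+2}$ depends on the coefficient of the new pole. We do this $e$
times, and then add the remaining poles using Lemma~\ref{add} (1).
\end{proof}

\subsection{}
The character $\psi_p$ is not visible modulo $\pi^p$. We detect it over finite
fields. All the varieties and sheaves above are defined over $\F_p$.

\begin{prop}\label{last}
Suppose that $p=2$ or $d_1\ge2$. Then $\psi_p$ is not a linear combination of the
entries of $\rho_1$.
\end{prop}
\begin{proof}
Fix the points $z_i$, and restrict to the family
\[ f=aX^2+bX+c/X, \]
where the term $aX^2$ is omitted if $p=2$. On this family $\calT_O$ is an
extension of the rank one sheaf $H^1_c(\mathbf G_m,\calL_O)$ by the stalks of
$\calL_O$ at $z_3,\dots,z_n$. These stalks have monodromy in $\mu_p$. So
$\langle\det\rho\rangle=\langle\chi\rangle$, where $\chi$ is the character of the
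rank one sheaf.

Suppose that the proposition fails. By Proposition~\ref{first}, for every finite
field $\F_q$ containing the $z_i$ there is then a linear form $\lambda$ with
\begin{equation}\label{eq:lin}
 \psi_p(\Frob_f)=\Tr_{\F_q/\F_p}\lambda(a,b,c)+\text{constant}
 \qquad(a,b,c\in\F_q^\times).
\end{equation}

Consider $S(f):=-\sum_{X\in\F_q^\times}\zeta^{\Tr f(X)}$. It is the sum of the
Frobenius eigenvalues on an eigenspace of the first cohomology of the curve
$y^p-y=f$. Exactly one of these eigenvalues is a $p$-adic unit. It equals
$\chi(\Frob_f)$, after replacing $\zeta$ by $\zeta^{-1}$ in $S(f)$ if necessary.
The positive slopes are bounded below in terms of the genus. So for large $q$ we
have $\chi(\Frob_f)\equiv S(f)$ modulo $\pi^{p+1}$.

Let $[\,\cdot\,]$ be the Teichm\"uller lift. For $h\in\F_q^\times$ write
$\zeta^{\Tr h}=\sum_{m=0}^{q-2}g_m[h]^m$. Then $g_0\equiv1$ modulo $q$. By
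Stickelberger's theorem \cite[Proposition 6.13]{washington}, the $\pi$-adic
valuation of $g_m$ is the sum of the base $p$ digits of $m$. We have
\[ S(f)=(1-q)\sum_{2i+m\equiv l\ (q-1)}g_ig_mg_l\,[a]^i[b]^m[c]^l, \]
where $i=0$ and the factor $g_i$ is omitted if $p=2$. Every non-constant term has
valuation at least $2$. So, modulo $\pi^{p+1}$, only the first $p-1$ terms of the
series for $\log S(f)$ contribute.

Let $(i,m,l)$ be $(1,p-2,p)$ if $p$ is odd, and $(0,1,1)$ if $p=2$. The
corresponding monomial occurs in $S(f)$ with valuation exactly $p$. Suppose that
a product of two or more non-constant terms gives the same monomial with
valuation at most $p$. Then the exponents add without carries. So one of the
factors has exponents $(i',m',0)$ with $0<2i'+m'\le p$, which is impossible for
large $q$.

Hence this monomial occurs in $\log S(f)$ with valuation exactly $p$. It
therefore occurs in the expansion of the function $\psi_p(\Frob_f)$ in the
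characters $a^ib^mc^l$. This contradicts \eqref{eq:lin}.
\end{proof}

\begin{prop}\label{real}
If $p$ is odd and all $d_i=1$, then $\Gamma_\ud\subset K^+$.
\end{prop}
\begin{proof}
Let a bar denote the automorphism $\zeta\mapsto\zeta^{-1}$. Let
$f\in S_\ud(\F_q)$. The Jacobian $J$ of $C_f$ is ordinary. Let $T$ be the first
homology of its canonical lift, as in \cite{deligne}. It is a $\Z[\zeta]$-module
of rank $2r$ with a Frobenius endomorphism $F$. It carries a symplectic form that
is preserved by $\zeta$ and multiplied by $q$ under $F$. The module
$T\otimes\Z_p$ is the direct sum of the \'etale Tate module of $J$ and a second
summand; both are isotropic and stable under $F$.

Let $e\in\Z[\zeta]$ be the determinant of $F$ on $T$, and let $e_0\in U_1$ be its
determinant on the \'etale Tate module. Then $e\bar e=q^{2r}$ and
$e=q^re_0/\bar e_0$. As $\pi$ is the only prime above $p$, the number $e/q^r$ is
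an algebraic integer. All its conjugates have absolute value $1$, so it is a root
of unity. Thus $e_0/\bar e_0\in\mu_p$, which means that $\langle e_0\rangle$ is
fixed by the bar. By the Chebotarev density theorem the same holds for all values
of $\langle\det\rho\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{padic}}
The inclusion $\Gamma_\ud\subset K_\ud$ follows from Lemma~\ref{lisse} and
Proposition~\ref{real}. The homomorphism
\[ K\to M_r(\F_p)\times U_2,\qquad
   \gamma\mapsto(\gamma\bmod K_2,\ \langle\det\gamma\rangle) \]
is surjective with kernel $K_2\cap\SL_r(O)$. By Corollary~\ref{comm},
$\Gamma_\ud$ is the inverse image of a $\Z_p$-submodule $\Theta$. By
\eqref{eq:stable}, $\Theta$ is the direct sum of its intersections with the
eigenspaces
\[ M_r(\F_p)\oplus L_p,\quad L_2,\ \dots,\ L_{p-1}. \]

If $p=2$ or $d_1\ge2$, then $\Theta$ contains $M_r(\F_p)\oplus L_p$, by
Propositions~\ref{first} and~\ref{last} and Nakayama's lemma. Otherwise $\Theta$
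projects trivially to $L_k$ for all odd $k$, including $k=p$. Then it contains
$M_r(\F_p)$ by Proposition~\ref{first}. This proves (1).

For $2\le k\le p-1$, the module $\Theta$ contains $L_k$ if and only if
$\psi_k\ne0$. The group $K^+$ is the inverse image of the sum of $M_r(\F_p)$ and
the $L_k$ with $k$ even. So (2) follows from Proposition~\ref{middle}. \qed

\begin{remark}\label{eleven}
For any $\ud$ with $n\ge2$, the proof shows that $\Gamma_\ud=K_\ud$ if and only
if $w_k(\hat f)\ne0$ for all $2\le k\le p-1$, with $k$ even when all $d_i=1$.
This can fail. Let $\ud=(1,1)$ and $f=bX+c/X$. A relation $\sum m_ip^i=0$ with
$\sum|m_i|<p$ is trivial, so $w_k(\hat f)=\sum_iw_k(f)^{p^i}$. Moreover
\[ \log\sum_{m\ge0}\frac{(bc)^m}{m!^2}
   =bc-\frac{(bc)^2}4+\frac{(bc)^3}9-\frac{11\,(bc)^4}{192}+\cdots. \]
Thus $\psi_8=0$ for $p=11$.
\end{remark}

\section{Proof of Theorem~\ref{main}}
\label{sec:4}

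\subsection{}
In this section $p=2$ and $\ell$ is an odd prime. Let $\calL$ be the rank one
$\F_\ell$-sheaf on $\calU$ given by $y^2-y=f$ and the sign character. On $S_\ud$
the sheaf $R^1\pr_!\calL$ is lisse, with stalk $M=H^1(C_f,\F_\ell)$. Let
$G_\ud\subset\Sp(M)$ be its monodromy group.

\begin{prop}\label{modl}
If $g\ge2$ and $\ud\ne(5)$, then $G_\ud=\Sp_{2g}(\F_\ell)$.
\end{prop}

As in \cite{ap:integral,ap:hyp}, we argue by induction on $g$. In place of the
boundary of the moduli space we use a specialization argument of the kind given
by Katz \cite{katz}.

\begin{lm}\label{irred}
The group $G_\ud$ acts irreducibly on $M$.
\end{lm}
\begin{proof}
Fix the points $z_i$. Let $V$ be the vector space of functions \eqref{eq:f}, and
let $\calU_z:=\PP^1\setminus\{z_1,\dots,z_n\}$. The evaluation map
$\calU_z\to V^\vee$ is a closed immersion. So the direct image of $\F_\ell[1]$ is
a simple perverse sheaf. Its Fourier transform \cite{laumon} is a shift of
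$R\pr_!\calL|_V$.

The Fourier transform is also an exact equivalence on perverse sheaves with
coefficients in $\F_\ell$. Indeed, the inversion formula holds, and both the
transform and its inverse are left $t$-exact by Artin's vanishing theorem. Thus
the local system $R^1\pr_!\calL$ is already irreducible on $V\cap S_\ud$.
\end{proof}

Choose an index $i$. Define $\ud'$ by replacing $d_i$ with $d_i-2$ if $d_i\ge3$,
and by deleting $d_i$ if $d_i=1$. This lowers the genus by one.

\begin{lm}\label{spec}
Let $g\ge2$. There are a subgroup $H\subset G_\ud$ and an $H$-subquotient of $M$
of dimension $2g-2$ on which the image of $H$ is $G_{\ud'}$.
\end{lm}
\begin{proof}
Let $R$ be the henselization of $V_\ud$ at the generic point of the divisor
$a_{i,d_i}=0$. Let $H$ be the image in $G_\ud$ of the absolute Galois group of
$\mathrm{Frac}(R)$. Let $M_0$ be the stalk of $R^1\pr_!\calL$ at the geometric
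closed point of $R$.

We claim that the specialization map $M_0\to M$ is injective. The vanishing
cycles \cite{sga7} of $j_!\calL$ on $\PP^1_R$ are supported at the points
$z_1,\dots,z_n$. It suffices to show that they vanish in degree zero. In that
degree their stalk at $z_l$ is the group of sections of $j_!\calL$ on the Milnor
fibre of $\PP^1_R$ at $z_l$. The support of such a section is open and closed,
and it does not meet $D$. The Milnor fibre is connected and meets $D$. So the
section is zero, and the claim follows.

If $d_i\ge3$, the divisor is $V_{\ud'}$ and $M_0$ is the representation that
defines $G_{\ud'}$. If $d_i=1$, the divisor is open in
$V_{\ud'}\times\mathbf A^1$, and $M_0$ maps onto that representation by filling
in the point $z_i$.
\end{proof}

\begin{lm}\label{group}
Let $g\ge3$ and let $G\subset\Sp(M)$ act irreducibly. Suppose that a subgroup
$H\subset G$ acts on a subquotient $M'$ of dimension $2g-2$ with image a full
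symplectic group $\Sp(M')$. Then $G=\Sp(M)$.
\end{lm}
\begin{proof}
The other composition factors of $M$ under $H$ have total dimension $2$. Let
$H_1$ be the kernel of the action of $H$ on them. Its index is at most
$|\GL_2(\F_\ell)|$, which is less than $|\PSp(M')|$. So $H_1$ maps onto
$\Sp(M')$, and the kernel of this map is an $\ell$-group.

Choose an involution $\iota\in H_1$ above $-1$. By the Frattini argument, its
centralizer $Z$ in $H_1$ still maps onto $\Sp(M')$. The eigenspaces of $\iota$
give an orthogonal decomposition $M=M^+\oplus M^-$, with $M^-\simeq M'$ as
$Z$-modules. The group $Z$ acts unipotently on the plane $M^+$, hence through an
abelian group. As $\Sp(M')$ is perfect, we get $[Z,Z]=1\times\Sp(M^-)$.

Let $G_0$ be the normal subgroup of $G$ generated by transvections. It contains
$\Sp(M^-)$. By Clifford's theorem, $M$ is a sum of irreducible $G_0$-modules of
equal dimension. This dimension is at least $2g-2>g$, so $G_0$ is irreducible. By
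McLaughlin's theorem \cite{mclaughlin}, an irreducible linear group generated by
transvections over a prime field of odd order is a special linear group or a
symplectic group. Hence $G_0=\Sp(M)$.
\end{proof}

\subsection{}
The induction starts from three families that are dense in Ekedahl-Oort strata.
Let $\calA_{g,\ell}$ be the moduli space over $\ol\F_2$ of principally polarized
abelian varieties with symplectic level-$\ell$ structure. The stratum with
elementary sequence $(e_1,\dots,e_g)$ has dimension $\sum e_i$ \cite{oort}.

\begin{thm}[Ekedahl and van der Geer, Harashita]\label{eo}
Every Ekedahl-Oort stratum of $\calA_{g,\ell}$ that is not contained in the
supersingular locus is irreducible.
\end{thm}

See \cite[Theorem 11.5]{evdg} and \cite{harashita}, and also \cite{goertz-yu}.

\begin{lm}\label{base}
Proposition~\ref{modl} holds for $\ud=(1,1,1)$, $(3,1)$ and $(7)$.
\end{lm}
\begin{proof}
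In each case the Jacobians lie in a single Ekedahl-Oort stratum $Q$. In the first
two cases $g=2$, and $Q$ is the locus of $2$-rank $2$ and $1$ respectively. In
the third case $g=3$, and $Q$ has sequence $(0,1,1)$ by Elkin and Pries
\cite[Theorem 1.3]{elkin-pries}. These Jacobians are not supersingular, since
there is no supersingular hyperelliptic curve of genus $3$ in characteristic $2$
\cite{scholten-zhu}. So $Q$ is irreducible by Theorem~\ref{eo}. Its dimension is
$3$, $2$, $2$ respectively, which is $g+n-2$.

Let $\wt S\to S_\ud$ be the \'etale cover of symplectic level-$\ell$ structures.
It has $[\Sp(M):G_\ud]$ irreducible components, each of dimension $g+n+2$.
Consider the fibre of $\wt S\to Q$ over the Jacobian of a curve $C$ in the
family. By Torelli's theorem for hyperelliptic curves, its points correspond to
the points of $S_\ud$ together with an isomorphism $C\simeq C_f$.

Such a point amounts to an ordering of the branch points compatible with $\ud$,
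together with the functions $x$ and $y$ on $C$. There are $|\grS_\ud|$ orderings.
The function $x$ ranges over a dense open subset of a torsor under $\PGL_2$.
Given $x$, a function $y$ with $y^2-y$ of the form \eqref{eq:f} exists and is
unique up to an additive constant. Therefore the fibre has dimension $4$, and it
has exactly $|\grS_\ud|$ irreducible components of that dimension.

It follows that every component of $\wt S$ dominates $Q$ and meets a general
fibre in dimension $4$. So $[\Sp(M):G_\ud]\le|\grS_\ud|$. This bound is $1$ in
the last two cases and $6$ in the first. The group $\Sp_4(\F_\ell)$ has no proper
subgroup of index at most $6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{modl}]
Lemma~\ref{base} covers $g=2$ and $\ud=(7)$. In every other case $g\ge3$ and we
can choose $\ud'\ne(5)$: lower an entry $d_i\ge3$ if there is one, and otherwise
delete an entry. Now apply the induction hypothesis and Lemmas~\ref{irred},
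\ref{spec} and~\ref{group}.
\end{proof}

\subsection{}\label{sec:43}
We finish the proof of Theorem~\ref{main}. For $g\ge2$, a closed subgroup of
$\Sp_{2g}(\Z_\ell)$ that maps onto $\Sp_{2g}(\F_\ell)$ is the whole group
\cite{lstx}. So $\pi_1(S_\ud)$ maps onto $\Sp_{2g}(\Z_\ell)$ for every odd
$\ell$. The same result shows that the only finite simple quotient of
$\Sp_{2g}(\Z_\ell)$ is $\PSp_{2g}(\F_\ell)$. By Theorem~\ref{padic},
$\pi_1(S_\ud)$ maps onto the pro-$2$ group $K=1+2M_r(\Z_2)$, which is trivial if
$r=0$. No two of these groups have a common simple quotient. By Goursat's lemma,
the image of $\pi_1(S_\ud)$ is
\[ K\times\prod_{\ell\ne2}\Sp_{2g}(\Z_\ell). \]

The group $\grS_\ud$ acts freely on $S_\ud$ by renumbering the poles, and the
family descends to $S_\ud/\grS_\ud$. The monodromy of this quotient on
$H^1(C_f,\F_2)=\F_2^n/\F_2$ is the permutation action of $\grS_\ud$. So the image
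of $\pi_1(S_\ud/\grS_\ud)$ is the group in Theorem~\ref{main}. In particular, the
image of $\rho_\ud$ contains that group.

For the reverse inclusion, consider the branch divisor of the universal curve. It
is finite and flat over $\calH_\ud$, and each geometric fibre has exactly $n$
points. Over a strictly henselian base it therefore splits into $n$ flat pieces,
each with one point in every geometric fibre. So the branch points form a locally
constant sheaf of sets, on which the integers $d_i$ are locally constant. The
sequence \eqref{eq:nu} holds over $\calH_\ud$. Hence $\pi_1(\calH_\ud)$ acts on
$\F_2^n/\F_2$ through $\grS_\ud$. \qed

\section{Igusa covers and Iwahori level structure}
\label{sec:5}

\subsection{}
We keep the hypotheses of Theorem~\ref{main}. The morphism
$S_\ud/\grS_\ud\to\calH_\ud$ is surjective, and its source is smooth. By
Subsection~\ref{sec:43}, the source and the target have the same monodromy group.
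Hence each connected component of a finite \'etale cover of $\calH_\ud$ defined
through $\rho_\ud$ is irreducible.

For $m\ge1$ and odd $N\ge1$, let $\mathrm{Ig}_{\ud,m,N}$ be the cover of
$\calH_\ud$ that classifies a basis of $H^1(C,\Z/2^m\Z)$ together with a
symplectic level-$N$ structure.

\begin{cor}\label{igusa}
The cover $\mathrm{Ig}_{\ud,m,N}$ is irreducible if $r\le1$. If $r\ge2$, it has
$|\GL_r(\F_2)|/|\grS_\ud|$ irreducible components. In particular, over the
ordinary hyperelliptic locus it has $|\GL_g(\F_2)|/(g+1)!$ irreducible components
for all $m$ and $N$.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, the number of components is $[\GL_r(\Z_2):\Delta_\ud]$.
For $n\ge3$ the symmetric group acts faithfully on $\F_2^n/\F_2$.
\end{proof}

\subsection{}
Let $\calH_{\ud,\Gamma_0(2)}$ classify the curves in $\calH_\ud$ together with a
flag $H_1\subset\dots\subset H_g$ of finite flat subgroup schemes of $J[2]$.
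Here $J$ is the Jacobian, $H_i$ has rank $2^i$, and $H_g$ is isotropic. Let
$\Fl_r$ be the set of complete flags in $\F_2^n/\F_2$.

\begin{cor}\label{iwahori}
Let $g\ge2$.
\begin{itemize}
\item[(1)] For the ordinary locus, $\ud=(1,\dots,1)$, the stack
$\calH_{\ud,\Gamma_0(2)}$ has $2^g\,|\grS_\ud\backslash\Fl_g|$ irreducible
components.
\item[(2)] For the locus of $2$-rank $g-1$, $\ud=(3,1,\dots,1)$, it has
$g2^{g-1}\,|\grS_\ud\backslash\Fl_{g-1}|$ irreducible components.
\end{itemize}
\end{cor}
\begin{proof}
We use the decomposition by types from \cite[Section 4]{yu:mono}. The type of a
geometric point is the sequence of the quotients $H_i/H_{i-1}$. In case (1) each
quotient is $\Z/2\Z$ or $\mu_2$, which gives $2^g$ types. In case (2) exactly one
quotient is $\alpha_2$, which gives $g2^{g-1}$ types.

Over a perfect base, $J[2]$ is the product of its \'etale, multiplicative and
local-local parts. In case (2), the kernel of Frobenius is the only subgroup of
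rank $2$ in the local-local part at a geometric point. For a given type, the
\'etale parts of the $H_i$ and the annihilators of their multiplicative parts
form a complete flag in the \'etale part of $J[2]$. Conversely, this flag and the
type determine $H_\bullet$.

So, over the perfection of $\calH_\ud$, each type gives a morphism to
$\calH_{\ud,\Gamma_0(2)}$ from the \'etale cover with fibre $\Fl_r$. The disjoint
union of these morphisms is integral and bijective on geometric points. It is
therefore a homeomorphism. By Theorem~\ref{main}, each of these covers has
$|\grS_\ud\backslash\Fl_r|$ irreducible components.
\end{proof}

\end{document}
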